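\documentclass[11pt,a4paper]{amsart}
\usepackage[text={15cm,24cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Dr}{\mathrm{Dr}}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Maximal Spread of a Ray of the Dressian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A matroid subdivision of the hypersimplex $\Delta(k,n)$ has at most $\binom{n-2}{k-1}$ maximal
  cells. We show that coarsest matroid subdivisions, which are the rays of the Dressian, almost reach
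  this bound. For all $3\le k\le n-3$ there is a realizable ray which misses it by only $O(k(n-k))$,
  with an absolute constant. This order is optimal among realizable rays, and for fixed $k$ it is
  optimal among all rays. This answers a question of Herrmann, Joswig and Speyer up to the constant in
  the error term. We also answer their question on rays with planar tight-spans.
\end{abstract}

\maketitle

\section{Introduction}

Tropical linear spaces are dual to the regular subdivisions of the hypersimplex $\Delta(k,n)$ into
matroid polytopes~\cite{Spe}. The lifting functions of these subdivisions form the \emph{Dressian}
$\Dr(k,n)$. The \emph{realizable} ones, which come from linear spaces over a valued field, form the
\emph{tropical Grassmannian} $\Gr(k,n)$ of~\cite{SS}. We give $\Dr(k,n)$ its secondary fan structure
and take all dimensions modulo lineality. Its rays then correspond to the coarsest regular matroid
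subdivisions, and every tropical linear space is described by a common refinement of such
subdivisions.

The number of maximal cells in the subdivision induced by $\pi\in\Dr(k,n)$ is the \emph{spread}
of~$\pi$. Speyer~\cite[Thm.~6.1]{Spe} proved that the \emph{deficiency}
\[
  \delta(\pi)\ :=\ \binom{n-2}{k-1}-\operatorname{spread}(\pi)
\]
is non-negative. Herrmann, Joswig and Speyer~\cite[Question~35]{HJS} asked for the largest spread
$s(k,n)$ of a ray, at least for $k=3$. The question is restated as open by Hasani~\cite{Has}. For
$k=2$ each ray is a split, so $s(2,n)=2$. The multi-splits studied by Herrmann~\cite{Her} and
Schr\"oter~\cite{Sch} have spread at most~$k$. Joswig and Schr\"oter~\cite{JS} obtained further rays
from corank functions, including non-realizable ones. Coarsest subdivisions of hypersimplices which
are not matroidal are studied in~\cite{CJK}.

We show that from $k=3$ on a subdivision which cannot be coarsened can have nearly as many cells as
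the largest subdivisions which cannot be refined. The main result is Theorem~\ref{thm:main}:

\begin{theorem*}
  There is an absolute constant $C$ such that the following holds for $3\le k\le n/2$.
  \begin{enumerate}
  \item Some realizable ray of $\Dr(k,n)$ has deficiency at most $C\,k(n-k)$.
  \item Every realizable ray has deficiency at least $(k-1)(n-k-1)-1$.
  \item Every ray has deficiency at least $(n-1)/k-2$, and at least $2n-9$ if $k=3$.
  \end{enumerate}
\end{theorem*}

The case $k>n/2$ follows by duality. Thus $s(k,n)$ is asymptotic to $\binom{n-2}{k-1}$, uniformly for
$3\le k\le n-3$, and
\[
  s(k,n)\ =\ \binom{n-2}{k-1}-\Theta(n)\qquad\text{for each fixed } k\ge3\,.
\]
For $k=\lfloor n/2\rfloor$ the bound is exponential in $n$, and a ray comes within $O(n^2)$ of it. We
do not determine $s(k,n)$ exactly, and we do not know whether the bound in~(2) holds for
non-realizable rays when $k\ge4$.

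The rays are obtained from tropically rigid point configurations, that is, from coarsest regular
subdivisions of $\Delta_{k-1}\times\Delta_{n-k-1}$, by the embedding of~\cite{HJS}; see also
\cite{Rin,FR}. We construct such subdivisions in which all but $O(k(n-k))$ maximal cells are
simplices. Rigidity requires about $k(n-k)$ linear relations among the entries of a matrix. The
difficulty is to impose them while avoiding almost all of the other possible relations, of which there
may be exponentially many. We use matrices which have the Monge property on a cylinder. This turns the
relations into equations for weighted areas of closed lattice paths. A small family of paths forces
almost all weights to be equal, and the remaining weights are taken from a vertex of a polyhedron.

The second result, Theorem~\ref{thm:planar}, settles \cite[Question~34]{HJS} in the negative. By the
computations in~\cite{HJS} there is no example on fewer elements.

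\begin{theorem*}
  There is a ray of $\Dr(3,9)$ which has a planar tight-span and is not induced by a tropical point
  configuration.
\end{theorem*}

\section{Spread and the Dimension of Secondary Cones}\label{sec:upper}

We use the minimum convention. A vector $\pi\colon\binom{[n]}{k}\to\RR$ lies in $\Dr(k,n)$ if and
only if it satisfies the tropical $3$-term Pl\"ucker relations. The characteristic of the field
defining $\Gr(k,n)$ is arbitrary. The \emph{tight-span} of a regular subdivision is the contractible
polytopal complex dual to its interior cells. The linear span of its secondary cone consists of the
functions which are affine on each cell. Our reference for subdivisions is~\cite{DRS}.

This section gives the lower bounds for the deficiency. The first lemma is a relative form of the
comparison between dimension and spread used in \cite{HJJS,JS}.

\begin{lemma}\label{lem:chain}
  If a ray $\pi$ lies in a $d$-dimensional cone of $\Dr(k,n)$, then $\delta(\pi)\ge d-1$.
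\end{lemma}

\begin{proof}
  A maximal chain of faces from the ray to the cone has $d-1$ steps. Each step is a proper refinement,
  so it increases the spread. The final deficiency is non-negative.
\end{proof}

\begin{proposition}\label{prop:realizable}
  Each realizable ray $\pi$ of $\Dr(k,n)$ satisfies $\delta(\pi)\ge(k-1)(n-k-1)-1$.
\end{proposition}

\begin{proof}
  The fan $\Gr(k,n)$ is pure of dimension $(k-1)(n-k-1)$; see~\cite{SS}. Near $\pi$ it is covered by
  the finitely many cones of $\Dr(k,n)$ which contain~$\pi$. One of them has at least this dimension.
\end{proof}

For a general ray we need deformations which do not rely on a realization.

\begin{proposition}\label{prop:general}
  For $2\le k\le n-2$ each maximal cone of $\Dr(k,n)$ has dimension at least $(n-1)/k-1$. Hence each
  ray has deficiency at least $(n-1)/k-2$.
\end{proposition}

\begin{proof}
  Let $\pi$ lie in the relative interior of a maximal cone~$\sigma$. For $e<n$ and $\lambda\in\RR$ put
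  \[
    \pi'(S)\ =\ \min\{\pi(S),\,\lambda+\pi(S-e+n)\}\qquad\text{if } e\in S,\ n\notin S\,,
  \]
  and $\pi'(S)=\pi(S)$ otherwise. Then $\pi'\in\Dr(k,n)$. This is a case of induction of valuated
  matroids~\cite{Mur}, and it can be seen as follows. A $3$-term relation for $\pi'$ only involves the
  minor of $\pi$ on its four varying elements together with $e$ and~$n$. On at most six elements all
  tropical Pl\"ucker vectors are realizable~\cite{SS}. In a realization, $\pi'$ arises by adding to
  column $e$ a multiple of column $n$, with a generic coefficient of valuation~$\lambda$.

  Let $\chi_e$ be the indicator vector of those sets $S$ with $e\in S$ and $n\notin S$ which maximize
  $\pi(S)-\pi(S-e+n)$. For $\lambda$ slightly below this maximum we get $\pi'=\pi-\varepsilon\chi_e$.
  As $\sigma$ is maximal, $\chi_e$ lies in its linear span. Choose $e_1,e_2,\ldots<n$ and sets $S_i$
  with $\chi_{e_i}(S_i)=1$ such that $e_j\notin S_1\cup\dots\cup S_{j-1}$, for as long as possible.
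  This gives at least $(n-1)/k$ vectors. They are independent because $\chi_{e_j}(S_i)=0$ for $i<j$.
  They all vanish on the sets containing~$n$. The functions $S\mapsto\sum_{i\in S}x_i$ with this
  property form a line, so passing to the quotient by the lineality space loses at most one dimension.
\end{proof}

\begin{proposition}\label{prop:rank3}
  For $n\ge6$ each ray of $\Dr(3,n)$ has deficiency at least $2n-9$.
\end{proposition}

\begin{proof}
  The tight-span has dimension at most two \cite[Lem.~22]{HJS}, so its face numbers satisfy
  $f_0-f_1+f_2=1$. Across an interior cell of codimension one, a continuous piecewise-affine function
  changes by an affine function vanishing on that cell. This gives one parameter per cell. The
  tight-span is simply connected. So given changes come from a piecewise-affine function if and only
  if they add up to zero around each interior cell of codimension two. The affine functions vanishing
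  on such a cell form a plane, and thus each such cell imposes at most two equations. For a ray we
  obtain $1\ge f_1-2f_2=f_0-1-f_2$.

  Speyer's $f$-vector conjecture, proved in \cite{FSS,BF}, includes the bound $f_2\le\binom{n-4}{2}$.
  Therefore $f_0\le\binom{n-4}{2}+2=\binom{n-2}{2}-(2n-9)$.
\end{proof}

\section{Staircases on a Cylinder}\label{sec:staircases}

From now on let $m=n-k\ge k\ge3$. A matrix $V\in\RR^{k\times m}$ induces a regular subdivision of
$\Delta_{k-1}\times\Delta_{m-1}$. Its cells are the zero sets of the non-negative matrices obtained
from $V$ by adding constants to rows and columns. Read as subgraphs of $K_{k,m}$, the maximal cells are
those which are connected and spanning. Among them the trees are the simplices. Every triangulation
has $\binom{n-2}{k-1}$ maximal simplices \cite[\S6.2]{DRS}.

The matrix $V$ is \emph{tropically rigid} if it spans a ray of the secondary fan. Let $\tau_V$ be the
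vector of maximal tropical minors of $V$ augmented by the tropical identity matrix.

\begin{proposition}[{\cite[Thm.~7, Prop.~12, Cor.~24]{HJS}}]\label{prop:HJS}
  The vector $\tau_V$ lies in $\Gr(k,n)$. The maximal cells of its subdivision have a common vertex,
  and they are in bijection with the maximal cells induced by~$V$. If $V$ is tropically rigid, then
  $\tau_V$ spans a ray of $\Dr(k,n)$.
\end{proposition}

A strict Monge matrix induces the staircase triangulation. We use a periodic version of this fact.
Lifting Monge costs to the universal cover is a known device for transport on the circle~\cite{DSS},
and cyclically shifted lattice paths define the triangulations in~\cite{CPS}.

Fix positive integers $b_1,\dots,b_k$ with sum~$m$, and extend them $k$-periodically. Choose integers
$\rho_r$ with $\rho_{r+1}=\rho_r+b_r$ for $r\in\ZZ$. The \emph{band} is the set of pairs
$(r,c)\in\ZZ^2$ with $\rho_r<c\le\rho_r+m$. Its orbits under translation by $(k,m)$ correspond to the
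entries $(r\bmod k,\,c\bmod m)$ of~$V$. We write $v_{r,c}$ for these entries.

A \emph{square} in \emph{strip} $r$ is a pair $(r,c)$ with $\rho_{r+1}<c<\rho_r+m$, again taken modulo
$(k,m)$. Strip $r$ has $N_r:=m-b_r-1$ squares. A \emph{staircase} is an integer sequence
$a=(a_r)_{r\in\ZZ}$ with
\[
  \rho_{r+1}<a_r\le\rho_r+m\,,\qquad a_r\le a_{r+1}\,,\qquad a_{r+k}=a_r+m\,.
\]
It \emph{contains} the square $(r,c)$ if $c<a_r$. Its \emph{path} consists of the points $(r,c)$ with
$a_{r-1}\le c\le a_r$. The path has $n$ orbits, which form a connected spanning subgraph of $K_{k,m}$.
The only cycle of this graph has length $2\ell(a)$, where $\ell(a)\le k$ is the number of $r\in[k]$
with $a_{r-1}<a_r$.

A \emph{weighting} $h$ consists of a constant $\gamma$ and a \emph{weight} $w_q$ for each square~$q$.
Its value on a staircase is
\[
  h(a)\ =\ \gamma+\sum_{q\text{ contained in }a}w_q\,.
\]
It is \emph{positive} if all $w_q$ are positive. A staircase with $h(a)=0$ is \emph{balanced}. Each
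expression $\sum_{r\in[k]}d_r(a_r)$ is a weighting, with $w_{(r,c)}=d_r(c+1)-d_r(c)$. The choice
$d_r(c)=v_{r,c}-v_{r+1,c}$ defines the weighting $h_V$ of a matrix. It does not change if constants
are added to rows or columns.

\begin{proposition}\label{prop:cells}
  Every weighting equals $h_V$ for a matrix $V$, which is unique up to adding constants to rows and
  columns. If $h_V$ is positive, then the maximal cells induced by $V$ which are not simplices are
  precisely the paths of the balanced staircases, and
  \begin{equation}\label{eq:def}
    \delta(\tau_V)\ =\ \sum_{a\text{ balanced}}\bigl(\ell(a)-1\bigr)\,.
  \end{equation}
\end{proposition}

\begin{proof}
  The alternating sum of $V$ along the cycle of a staircase $a$ is $\pm h_V(a)$. If $a$ is balanced,
  we may therefore normalize $V$ so that it vanishes on the path. Then $d_u(a_u)=0$ for all~$u$. Let
  $(r,c)$ be a point of the band with $c>a_r$, and let $r'>r$ be minimal with $c\le a_{r'}$. Then
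  $(r',c)$ is on the path, and
  \[
    v_{r,c}\ =\ \sum_{u=r}^{r'-1}\bigl(d_u(c)-d_u(a_u)\bigr)
  \]
  is a non-empty sum of weights. The same holds for $c<a_{r-1}$, by following column $c$ in the other
  direction. In particular, $h_V=0$ implies that $V$ can be normalized to zero. The space of
  weightings has dimension $1+\sum_rN_r=(k-1)(m-1)$, and this proves the first claim. For positive
  $h_V$ we also see that each balanced path is a maximal cell.

  Conversely, normalize $V$ to be non-negative with a given maximal cell as its zero set. Suppose that
  $v_{r,c'}=v_{r',c}=0$ at two points of the band with $r<r'$ and $c<c'$. The rectangle they span lies
  in the band. Its weights add up to $-v_{r,c}-v_{r',c'}\le0$, which is impossible. Hence the zeros
  form a chain in $\ZZ^2$. The function $r+c$ is injective on a chain, so the cell has at most $n$
  vertices. With $n-1$ vertices it is a simplex. With $n$ vertices $r+c$ takes every integer value, so
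  the chain is the path of a staircase, which is balanced.

  Deleting one of $\ell(a)$ alternate edges from the cycle of $a$ gives the $\ell(a)$ simplices of a
  triangulation of its cell. Since all simplices are unimodular, \eqref{eq:def} follows.
\end{proof}

Call a positive weighting $h$ \emph{rigid} if its multiples are the only weightings which vanish on
all its balanced staircases. A matrix is affine on the cell of $a$ if and only if its weighting
vanishes on~$a$. So Propositions~\ref{prop:HJS} and~\ref{prop:cells} give the following.

\begin{corollary}\label{cor:ray}
  Each rigid weighting yields a tropically rigid matrix, and hence a realizable ray of $\Dr(k,n)$,
  whose deficiency is given by~\eqref{eq:def}.
\end{corollary}

\begin{example}
  For $k=m=3$ there are three squares, and each subset of them is a staircase. Take $\gamma=-1$ and
  all weights equal to~$1$. This weighting is rigid. It has three balanced staircases, each with
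  $\ell=2$. The spread is $6-3=3$, and we obtain a $3$-split of $\Delta(3,6)$.
\end{example}

\section{Constructing Rigid Weightings}\label{sec:rigid}

The \emph{gaps} of a staircase in row $r$ are its distances from the two ends of that row,
\[
  \alpha_r\ =\ a_{r-1}-\rho_r-1\qquad\text{and}\qquad\beta_r\ =\ \rho_r+m-a_r\,.
\]
They are non-negative and $k$-periodic, and $\alpha_{r+1}+\beta_r=N_r$. We number the squares from
both ends by putting
\[
  L_{r,i}\ =\ (r-1,\rho_r+i)\qquad\text{and}\qquad R_{r,i}\ =\ (r,\rho_r+m-i)\ =\ L_{r+1,\,N_r+1-i}\,.
\]
A staircase contains $L_{r,i}$ if and only if $\alpha_r\ge i$, and it contains $R_{r,i}$ if and only
if $\beta_r<i$.

Let $b=\min_r b_r$. Fix integers $T$ and $K\ge0$ with $1\le T\le k-2$ and
\begin{equation}\label{eq:room}
  N_r-\lceil(m-b)/2\rceil\ \ge\ K\qquad\text{for all } r\,.
\end{equation}
For $0\le t\le m-b$ we define a staircase $W_{r,t}$ by
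\[
  a_{r-1}=\rho_r+1+\lceil t/2\rceil\,,\qquad a_r=\rho_r+m-\lfloor t/2\rfloor\,,\qquad
  a_{r-1-j}=\rho_r+\varepsilon_j\quad(1\le j\le k-2)\,.
\]
Here $\varepsilon_j=1$ if $j<T$, or if $j=T$ and $t$ is even. Otherwise $\varepsilon_j=0$. The
sequence $W_{r,0},W_{r,1},\dots$ is called \emph{walk}~$r$, and it depends only on $r$ modulo~$k$. The
gaps of $W_{r,t}$ are
\begin{equation}\label{eq:gaps}
  \begin{gathered}
    \alpha_r=\lceil t/2\rceil\,,\qquad\beta_r=\lfloor t/2\rfloor\,,\qquad
    \alpha_{r+1}\ge K\,,\qquad\beta_{r-1}\ge K\,,\\
    \alpha_{r-j}=\rho_r-\rho_{r-j}-1+\varepsilon_j\,,\qquad
    \beta_{r+j}=\rho_{r+j}-\rho_r-\varepsilon_{k-1-j}\qquad(1\le j\le k-2)\,.
  \end{gathered}
\end{equation}

Passing from an even $t$ to $t\pm1$ removes the \emph{switch}
\[
  Z_r\ :=\ L_{r-T,\ \rho_r-\rho_{r-T}}
\]
and adds one other square, which we say is \emph{used} by the walk. Walk $r$ uses the squares
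$L_{r,i}$ with $i\le\lceil(m-b)/2\rceil$ and $R_{r,i}$ with $i\le\lfloor(m-b)/2\rfloor$. Since
$m-b>N_r$, every square is used by some walk, and the \emph{middle square}
$L_{r+1,\lceil(m-b)/2\rceil}$ is used by the walks $r$ and $r+1$. By~\eqref{eq:room}, both indices of
a middle square exceed~$K$. Moreover, no square $L_{s,i}$ or $R_{s,i}$ with $i\le K$ is used by a walk
other than walk~$s$.

Let $g$ be a weighting with non-negative weights. The squares of positive weight are \emph{heavy}, and
the others are \emph{light}. A staircase $W_{r,t}$ with $g(W_{r,t})=0$ is a \emph{zero} of walk~$r$.
We call $g$ a \emph{guide} if the following conditions hold.
\begin{enumerate}
\item[(G1)] Each heavy square is $L_{r,i}$ or $R_{r,i}$ for some $r$ and some $i\le K$. All switches
  are light.
\item[(G2)] We have $g(W_{r,t})\le0$ for even $t$, and $g(W_{r,t})\ge0$ for odd~$t$.
\item[(G3)] Some weighting has weight $1$ on each light square and vanishes on the zeros of all walks.
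\end{enumerate}

\begin{remark}\label{rem:G3}
  The weighting $a_1+\dots+a_k$ has all weights equal to $1$, and it is constant on each walk. To
  check (G3) it is thus enough to find, for each $r$, a weighting with weight $0$ on the light squares
  which equals $1$ on the zeros of walk $r$ and $0$ on the zeros of the other walks.
\end{remark}

A guide need not be positive, and it may depend on many free parameters. The next result replaces it
by a rigid weighting without reversing any sign.

\begin{proposition}\label{prop:guide}
  For each guide $g$ there is a rigid weighting $h$ such that $g(a)h(a)\ge0$ for all staircases~$a$.
\end{proposition}

\begin{proof}
  Let $\Pi$ be the polyhedron of the weightings $h$ which have weight $1$ on each light square, vanish
  on the zeros of all walks, and satisfy $g(a)h(a)\ge0$ for all~$a$. Adding a large multiple of $g$ to
  the weighting in (G3) gives a point of~$\Pi$.

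  Let a square $q$ be used by walk $r$ in passing from $W$, with even $t$, to $W'$, with odd~$t$. For
  $h\in\Pi$ condition (G2) gives $h(W)\le0\le h(W')$. Since $Z_r$ is light, this yields $w_q\ge1$. So
  all members of $\Pi$ are positive. If $q$ is light, then $g(W)=g(W')$, and by (G2) both staircases
  are zeros. This applies to the middle squares, so zeros exist. On $\Pi$ the weights are therefore
  bounded below, and they determine the constant. Hence $\Pi$ contains no line, and it has a
  vertex~$h$.

  Let $h'$ vanish on all balanced staircases of~$h$. These include the zeros of all walks. Thus $h'$
  gives each light square used by walk $r$ the same weight as~$Z_r$. Consecutive walks share a middle
  square, so all light squares have the same weight $\lambda$ in~$h'$. Now $h'-\lambda h$ has weight
  $0$ on the light squares and vanishes wherever $h$ does. It follows that
  $h\pm\eta(h'-\lambda h)\in\Pi$ for small $\eta>0$. As $h$ is a vertex, $h'=\lambda h$.
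\end{proof}

The signs also limit the number of additional balanced staircases. The \emph{pattern} of a staircase
is the set of heavy squares it contains.

\begin{lemma}\label{lem:unique}
  Let $g$ and $h$ be as in Proposition~\ref{prop:guide}. Consider a family of staircases which is
  closed under coordinatewise minima and on which $g>0$, or which is closed under coordinatewise maxima
  and on which $g<0$. Then at most one of its members is balanced for~$h$. In particular, each pattern
  with $g\ne0$ belongs to at most one balanced staircase.
\end{lemma}

\begin{proof}
  Since $h$ is positive, it is negative on the minimum of two distinct balanced staircases, and it is
  positive on their maximum. This contradicts $gh\ge0$. The staircases with a given pattern are closed
  under both operations, and $g$ is constant on them.
\end{proof}

\section{Rays with Many Cells}\label{sec:rays}

We now give three guides: for $k=3$, for fixed $k\ge4$, and for large~$k$. In each case ``balanced''
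refers to the weighting $h$ from Proposition~\ref{prop:guide}. Since $h$ is positive, any $k-1$
consecutive entries of a balanced staircase determine it. We write $[X]$ for the indicator function of
a condition $X$, and we put
\[
  P_s(i)\ =\ [\beta_s\le i]-[\alpha_s\le i]\,.
\]
This weighting has weight $1$ on $L_{s,i+1}$ and $R_{s,i+1}$, and weight $0$ elsewhere. Its value on
$W_{s,t}$ is $[t=2i+1]$.

\begin{proposition}\label{prop:k3}
  For $n\ge9$ there is a realizable ray of $\Dr(3,n)$ of deficiency at most $6n+46$. If $3$ divides
  $n$, there is one of deficiency at most $4n+46$.
\end{proposition}

\begin{proof}
  First let $m=3b$ and $b_1=b_2=b_3=b\ge2$. Then $N_r=2b-1$. Take $T=1$, $K=b-1$ and
  \[
    g\ =\ P_1(b-2)+2P_2(b-2)+4P_3(b-2)\,.
  \]
  The switches are the middle squares, so (G1) holds. By~\eqref{eq:gaps} the terms $P_s$ with $s\ne r$
  vanish on walk~$r$, and this gives (G2). The weighting $3b-2-\beta_1-\beta_2-\beta_3$ vanishes on all
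  walks, which gives (G3).

  If $g(a)=0$, then in each row either both gaps are at most $b-2$, or neither is. The former happens
  in at most one row, because $\alpha_{r+1}+\beta_r=2b-1$. If it happens in no row, there are at most
  $8$ choices for~$a$. If it happens in row $s$, there are two choices for $a_{s+1}$ and $b-1$ choices
  for~$a_{s-1}$. There are at most $27$ patterns. By Lemma~\ref{lem:unique} at most $6(b-1)+35$
  staircases are balanced. Each has $\ell\le3$, so the deficiency is at most $12b+58=4n+46$.

  For other $n$ duplicate one or two columns. This preserves tropical rigidity and the tight-span
  \cite[Prop.~18 and its proof]{HJS}. The deficiency grows by at most
  $\binom{n-2}{2}-\binom{n-4}{2}<2n$.
\end{proof}

\begin{proposition}\label{prop:fixed}
  For each $k\ge4$ and all sufficiently large $m$ there is a realizable ray of $\Dr(k,k+m)$ of
  deficiency at most $k(k^2m+5^k)$.
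\end{proposition}

\begin{proof}
  Choose $b_1>b_2>\dots>b_k$, all within $k$ of $m/k$. Take $T=1$ and $K=b_1+1$. For large $m$ both
  \eqref{eq:room} and $2b-1\ge K$ hold.

  Choose real numbers $D,U_1,\dots,U_k$ which are linearly independent over $\QQ$, with $U_1$ close to
  $10$ and the others close to~$1$. Put $B_s=U_{s+2}+D$, with indices modulo~$k$. For $s\ne1$ we have
  $b_s<b_{s-1}$ and $B_s>U_s$. For $s=1$ both inequalities are reversed. So there is a non-increasing
  function $\varphi_s$ on the non-negative integers with
  \[
    \varphi_s(b_s)=B_s\qquad\text{and}\qquad\varphi_s(b_{s-1})=U_s
  \]
  which drops only directly after these two arguments and which is zero after the larger one. Put
  \[
    g\ =\ D+\sum_{s=1}^k\bigl(\varphi_s(\beta_s)-\varphi_s(\alpha_s)\bigr)\,.
  \]
  The heavy squares are $L_{s,i}$ and $R_{s,i}$ for $i\in\{b_s+1,b_{s-1}+1\}$. Since
  $b_s\ne b_{s-1}+1$, the switch $Z_{s+1}=L_{s,b_s}$ is light. This is (G1). By~\eqref{eq:gaps},
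  \[
    g(W_{r,t})\ =\ D+U_{r+1}-B_{r-1}+\varphi_r(\lfloor t/2\rfloor)-\varphi_r(\lceil t/2\rceil)
    \ =\ \varphi_r(\lfloor t/2\rfloor)-\varphi_r(\lceil t/2\rceil)\,,
  \]
  which gives (G2). Let $p_s=[\varphi_s(\beta_s)=B_s]-[\varphi_s(\alpha_s)=B_s]$, and define $q_s$ in
  the same way with $U_s$ in place of~$B_s$. On the zeros of walk $r$ we have $p_{r-1}=-1$, and all
  other $p_s$ vanish. So the weightings $-p_{r-1}$ satisfy Remark~\ref{rem:G3}, and $g$ is a guide.

  We can write
  \[
    g\ =\ D\Bigl(1+\sum_sp_s\Bigr)+\sum_s(p_s+q_{s+2})\,U_{s+2}\,.
  \]
  If $g(a)=0$, linear independence gives an $r$ with $p_{r-1}=-1$ and $q_{r+1}=1$. Then
  $\alpha_{r-1}\le b_{r-1}$ and $\beta_{r+1}\le b_r$, that is,
  \[
    \rho_r\ \le\ a_{r+1-k}\ \le\ \dots\ \le\ a_{r-2}\ \le\ \rho_r+1\,.
  \]
  There are $k$ choices for $r$, then $k-1$ choices for these entries, and fewer than $m$ choices
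  for~$a_{r-1}$. So at most $k^2m$ balanced staircases have $g=0$. Each strip has four heavy squares,
  so there are at most $5^k$ patterns. Lemma~\ref{lem:unique} and Corollary~\ref{cor:ray} finish the
  proof.
\end{proof}

When $k$ grows there are too many patterns for this argument, and the numbers $b_r$ may be as small
as~$1$. The last guide deals with both problems.

\begin{proposition}\label{prop:large}
  For all $m\ge k\ge50$ there is a realizable ray of $\Dr(k,k+m)$ of deficiency at most
  $27km+C'k^2$, where $C'$ is an absolute constant.
\end{proposition}

\begin{proof}
  Let $b=\lfloor m/k\rfloor$, and choose $b_1\ge\dots\ge b_k$ in $\{b,b+1\}$. Row $s$ is an
  \emph{ascent} if $b_s>b_{s-1}$, and a \emph{descent} if $b_s<b_{s-1}$. Modulo $k$, only row $1$ can
  be an ascent, and there is at most one descent. Take $T=4$ and $K=10b+10$. The left side
  of~\eqref{eq:room} is at least $(49b-5)/2\ge K$. The heavy squares will be the $L_{s,i}$ and
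  $R_{s,i}$ with $i$ in the $15$-element set
  \[
    I\ =\ \{b,b+1,b+2\}\cup\{10b-1,\dots,10b+10\}\,.
  \]
  Each switch is some $L_{s,i}$ with $4b\le i\le4b+4$, so (G1) will hold.

  \smallskip\noindent\emph{Step 1: an integral weighting which satisfies (G2).}
  Put $g_0=\sum_{s\in[k]}\sum_{i\in I}P_s(i-1)$. It has weight $1$ on all heavy squares, and
  $|g_0|\le15k$. On walk $r$ the terms with $s\ne r$ add up to a constant $e_r$ with $|e_r|\le15k$.
  The weighting
  \[
    Q_s\ =\ [\beta_s\le b_s-1]-[\alpha_s\le b_s]
  \]
  has weight $1$ on $R_{s,b_s}$ and $L_{s,b_s+1}$, and its value on $W_{s,t}$ is $-[t=2b_s]$. Let
  $U=100k$. Put $u_s=0$ for an ascent, $u_s=U$ for a descent, and $u_s=2U$ otherwise. For integers
  $z_s$ to be chosen, let
  \[
    g_1\ =\ g_0+2U+\sum_{s=1}^k\bigl(u_sP_s(b_{s-1})+z_sQ_s\bigr)\,.
  \]
  By~\eqref{eq:gaps}, on walk $r$ we have
  \begin{equation}\label{eq:small}
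    \beta_{r+1}=b_r\,,\qquad\alpha_{r-1}=b_{r-1}\,,\qquad\alpha_{r-2}=b_{r-2}+b_{r-1}\,.
  \end{equation}
  All other gaps in rows $s\ne r$ satisfy $\beta_s>b_{s-1}$ and $\alpha_s\ge b_s+2$. So, apart from
  row $r$, only three rows contribute to the last sum in~$g_1$. Row $r-1$ contributes
  $-(u_{r-1}+z_{r-1})$. Row $r+1$ contributes $y_r$, where $y_r=z_{r+1}$ if this row is an ascent and
  $y_r=u_{r+1}$ otherwise. Row $r-2$ contributes $-x_r$, where $x_r\in\{0,U\}$, and $x_r=0$ unless this
  row is the descent. We define the $z_s$ by
  \[
    u_{r-1}+z_{r-1}\ =\ 2U+e_r+y_r-x_r\,.
  \]
  The equation for $r=2$ determines $z_1$, and then the other equations determine the other~$z_s$. If
  row $r+1$ is not an ascent, then $y_r-x_r\ge U$. In particular, if row $1$ is an ascent, then
  $z_1\ge3U-15k\ge2U$. So $y_r-x_r\ge U$ holds for all~$r$, and
  \begin{equation}\label{eq:z}
    u_s+z_s\ \ge\ 3U-15k\qquad\text{and}\qquad z_s>0\qquad\text{for all } s\,.
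  \end{equation}
  By construction,
  \begin{equation}\label{eq:g1}
    g_1(W_{r,t})\ =\ \sum_{i\in I}[t=2i-1]+u_r\,[t=2b_{r-1}+1]-z_r\,[t=2b_r]\,.
  \end{equation}

  \smallskip\noindent\emph{Step 2: a perturbation.}
  The three \emph{marks} of $r$ are the conditions
  \[
    \beta_{r+1}=b_r\,,\qquad\alpha_{r-1}=b_{r-1}\,,\qquad\alpha_{r-10}=\rho_r-\rho_{r-10}-1\,.
  \]
  Altogether there are $3k$ distinct marks. Each fixes one gap at a value $i$ with $i,i+1\in I$, so
  its indicator has non-zero weights only on heavy squares. Give each mark $\mu$ a number
  $\theta_\mu>0$ such that the three marks of each $r$ have the same sum $\theta<1/k$. For a generic
  choice no other set of marks has sum~$\theta$. Put
  \[
    g\ =\ g_1+\theta-\sum_\mu\theta_\mu\,[\mu]\,.
  \]
  Values and weights change by less than~$1$. So the heavy squares are as announced. Since $g_1$ is
  integral, $g(a)=0$ implies that the marks satisfied by $a$ are exactly the three marks of some~$r$.

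  By \eqref{eq:gaps} and \eqref{eq:small}, the staircase $W_{r,t}$ satisfies the marks of~$r$. Any
  further mark which it satisfies concerns $\alpha_r$ or~$\beta_r$. For marks of the third kind this
  holds because $\alpha_{r+1}\ge K$, and because $\rho_r+\varepsilon_j=\rho_{r-j+10}$ forces $j=10$.
  For even $t$ we get $g\le g_1\le0$ from~\eqref{eq:g1}. For odd $t=2i-1$ either $g=g_1\ge0$, or a
  further mark is satisfied. In the latter case $i\in I$, so $g_1\ge1$ and $g>0$. This proves (G2).
  The weightings $[\beta_{r+1}=b_r]$ satisfy Remark~\ref{rem:G3}. Hence $g$ is a guide.

  \smallskip\noindent\emph{Step 3: balanced staircases with $g=0$.}
  The marks of $r$ say that
  \[
    a_{r+1-k}=\dots=a_{r-11}=\rho_r\qquad\text{and}\qquad a_{r-2}=\rho_r+1\,.
  \]
  This leaves nine choices for $a_{r-10},\dots,a_{r-3}$ and fewer than $m$ for~$a_{r-1}$. Each of these
  staircases has $\ell\le4$. They contribute at most $27km$ to~\eqref{eq:def}.

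  \smallskip\noindent\emph{Step 4: balanced staircases with $g\ne0$.}
  We show that there are $O(k)$ of them. As $\ell\le k$, this completes the proof. Call a staircase
  \emph{low} at $s$ if $\alpha_s\le b_s$, and \emph{high} at $s$ if $\beta_s\le b_{s-1}$.

  If $a$ is nowhere low, then all $Q_s\ge0$, and $P_s(b_{s-1})\ge0$ except possibly at the descent.
  Hence $g_1(a)\ge U-15k$ and $g(a)>0$. These staircases are closed under minima. By
  Lemma~\ref{lem:unique} at most one of them is balanced.

  If $a$ is low at $s$ and nowhere high, then every term of the last sum in $g_1$ is non-positive, and
  row $s$ contributes $-(u_s+z_s)$. By~\eqref{eq:z} we get $g_1(a)\le30k-U$, so $g(a)<0$. For fixed
  $s$ these staircases are closed under maxima. So this case gives at most $k$ balanced staircases.

  Finally, let $a$ be high at $s$ and low at $s'$, where $s<s'\le s+k$. Then
  \[
    \rho_{s+k-1}\ \le\ a_s\ \le\ a_{s'-1}\ \le\ \rho_{s'+1}+1\ \le\ \rho_{s'+2}\,,
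  \]
  so $s'\ge s+k-3$. Thus $\rho_{s+k-1}\le a_{s+j}\le\rho_{s+k+1}+1$ for $0\le j\le k-4$. For
  $22\le j\le k-23$ it follows that $\beta_{s+j}$ and $\alpha_{s+j+1}$ are both at least $21b-1\ge K$.
  This fixes the pattern in all but $44$ strips, and each strip has $30$ heavy squares. So at most
  $31^{44}k$ patterns occur in this case, and Lemma~\ref{lem:unique} applies once more.
\end{proof}

\begin{theorem}\label{thm:main}
  There is an absolute constant $C$ such that the following holds for $3\le k\le n/2$.
  \begin{enumerate}
  \item Some realizable ray of $\Dr(k,n)$ has deficiency at most $C\,k(n-k)$.
  \item Every realizable ray has deficiency at least $(k-1)(n-k-1)-1$.
  \item Every ray has deficiency at least $(n-1)/k-2$, and at least $2n-9$ if $k=3$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  For (1) use Proposition~\ref{prop:k3} if $k=3$, Proposition~\ref{prop:fixed} if $4\le k\le49$, and
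  Proposition~\ref{prop:large} if $k\ge50$. This leaves finitely many pairs $(k,n)$. For these take any
  tropically rigid matrix and enlarge~$C$. Claims (2) and (3) were proved in Section~\ref{sec:upper}.
\end{proof}

\begin{corollary}
  Uniformly for $3\le k\le n-3$ we have $s(k,n)=(1-O(1/n))\binom{n-2}{k-1}$. For fixed $k\ge3$ we have
  $s(k,n)=\binom{n-2}{k-1}-\Theta(n)$.
\end{corollary}

All our rays come from tropically rigid matrices, and all rays from such matrices are realizable. So
for products of simplices the error term is sharp in both parameters.

\begin{corollary}
  Uniformly for $k,m\ge3$, the largest number of maximal cells in a coarsest regular subdivision of
  $\Delta_{k-1}\times\Delta_{m-1}$ is $\binom{k+m-2}{k-1}-\Theta(km)$.
\end{corollary}

\section{Planar Tight-Spans}\label{sec:planar}

A ray of $\Dr(3,n)$ is \emph{induced by a tropical point configuration} if it equals some $\tau_V$ up
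to lineality and a permutation of~$[n]$. The tight-span of such a ray is planar. For $n\le8$ the
converse holds~\cite{HJS}. Our counterexample is a corank function, as in \cite{HJJS,JS}.

\begin{theorem}\label{thm:planar}
  There is a ray of $\Dr(3,9)$ which has a planar tight-span and is not induced by a tropical point
  configuration.
\end{theorem}

\begin{proof}
  Let $M$ be the rank-$3$ matroid on $[9]$ whose non-trivial parallel classes are $12$ and $34$, and
  whose lines with at least three parallel classes are $1267$, $12345$ and $3489$. The function
  $\pi(S)=3-\rk S$ lies in $\Dr(3,9)$, and the polytope of $M$ is a maximal cell of its
  subdivision~\cite{HJJS}.

  Each maximal cell consists of the $3$-sets $S$ which maximize $\rk S+\sum_{i\in S}x_i$, for a vector
  $x$ which is unique up to a constant. The matroid of the cell is connected. So for any $i\ne j$ it
  has two bases $S$ and $S-i+j$, and hence $x_i-x_j\in\{0,\pm1\}$. We may thus take for $x$ the
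  indicator vector $e_F$ of a proper subset~$F$. The maximum is then $\rk F+3$. It is attained exactly
  when
  \begin{equation}\label{eq:cell}
    \rk(S\cap F)=\rk F\qquad\text{and}\qquad\rk S=\rk F+|S\setminus F|\,.
  \end{equation}
  The matroid of the cell has no loops or coloops. So $F$ is a flat, and $M|F$ has no coloops.
  Therefore $F$ is empty, or it is one of the five sets
  \begin{equation}\label{eq:path}
    1267\ \supset\ 12\ \subset\ 12345\ \supset\ 34\ \subset\ 3489\,.
  \end{equation}
  For each of them $M|F$ and $M/F$ are connected. Hence $F$ defines a facet of the polytope of
  $M$~\cite{FS}, and this facet meets the interior of $\Delta(3,9)$. The cell on its other side belongs
  to a positive multiple of~$e_F$. So all five sets occur.

  An edge of the tight-span is normal to a facet of a matroid polytope. Its direction $e_F-e_G$ thus
  has only two distinct coordinates. No two of our sets are complementary, so $F$ and $G$ are nested.
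  Hence the graph of the tight-span is contained in the cone with apex $\emptyset$ over the
  path~\eqref{eq:path}. For each inclusion $F\subset G$ in~\eqref{eq:path} the two facets meet in a
  face whose matroid has the three components $F$, $G\setminus F$ and $[9]\setminus G$. Each has rank
  one and at least two elements, so this is an interior cell of codimension two. Its dual polygon must
  be the triangle $\emptyset,F,G$. The tight-span has dimension at most two and Euler characteristic
  one, so it has no further cells. It is a fan of four triangles, which is planar.

  In a coarsening, an edge of a triangle can only collapse together with the whole triangle
  \cite[Prop.~28]{HJS}. So $\pi$ spans a ray. By~\eqref{eq:cell}, a $3$-set belonging to all maximal
  cells would meet the four disjoint sets $12$, $34$, $67$ and $89$. This is impossible, and
  Proposition~\ref{prop:HJS} gives the claim.
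\end{proof}

\section{Questions}

Three problems are left open by these results.

\begin{question}
  Does every maximal cone of $\Dr(k,n)$ have dimension at least $(k-1)(n-k-1)$, or at least a fixed
  fraction of this number?
\end{question}

By Lemma~\ref{lem:chain}, a positive answer would give $s(k,n)=\binom{n-2}{k-1}-\Theta(k(n-k))$ with
constants independent of~$k$.

\begin{question}
  Does $\bigl(\binom{n-2}{2}-s(3,n)\bigr)/n$ converge, and what is the limit?
\end{question}

By Propositions~\ref{prop:rank3} and~\ref{prop:k3} a limit would lie between $2$ and~$4$.

\begin{question}
  For which $k$ and $n$ is there a realizable ray of deficiency exactly $(k-1)(n-k-1)-1$?
\end{question}

This happens for $k=2$ and for $(k,n)=(3,6)$.

\end{document}
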